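\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pr}[1]{\mathbb{P}^{#1}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\Ku}{\mathsf{Ku}}
\newcommand{\Rot}{\mathsf{R}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ch}{ch}
\DeclareMathOperator{\Pic}{Pic}
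\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Moduli of lines on the Veronese double cone]{A note on lines, stable pairs and stable complexes on the Veronese double cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ideal sheaves of lines on a general Veronese double cone lie in a Hilbert scheme, in a space of stable pairs, and in a moduli space of stable objects of the Kuznetsov component. Petkovi\'c and Rota showed that each of these has two irreducible components, and described the components. This note gives a simpler proof. Stable objects are classified using the classical Bogomolov inequality, without wall-crossing, and one projection functor maps the first two spaces onto the third. The results of Altavilla--Petkovi\'c--Rota and of Tihomirov that enter the original proof are recovered along the way.
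\end{abstract}

\maketitle

\section{Introduction}

A \emph{Veronese double cone} is a smooth complex Fano threefold $Y$ with $\Pic(Y)=\Z H$, $K_Y=-2H$ and $H^3=1$. Its \emph{Kuznetsov component} is $\Ku(Y)=\langle \sO_Y,\sO_Y(1)\rangle^\perp\subset D^b(Y)$. By \cite[Prop.~3.9]{Kuz09}, the classes
\[ \kappa_1=1-H^2 \qquad\text{and}\qquad \kappa_2=H-\frac{H^2}{2}-\frac{5H^3}{6} \]
form a basis of the numerical Grothendieck group of $\Ku(Y)$. The first is the class of the ideal of a line.

Petkovi\'c and Rota determined the moduli spaces of class $\kappa_1$ for several notions of stability. The aim of this note is a simpler proof of their three main theorems \cite[Theor.~1.1--1.3]{PR20}, which we now recall. Throughout, $Y$ is general, and irreducible components and their intersections have the reduced structure (see also Remark \ref{rmk_reduced}).

\smallskip

The first theorem concerns the space $M_G(\kappa_1)$ of Gieseker-stable sheaves.

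\begin{thm}[= (\ref{prop_Hilb=MG}) + (\ref{thm_Hilb})]\label{intro_A}
The schemes $M_G(\kappa_1)$ and $\Hilb(Y,t+1)$ are isomorphic and have two irreducible components. The closure $M_1$ of the set of lines is a smooth surface. The other component $M_2$ is five-dimensional, and its general member is the disjoint union of a genus $1$ curve and a point. The Hilbert scheme is smooth along $M_2\setminus M_1$, and the members of $M_1\cap M_2$ are singular rational curves carrying an embedded point at their singular point.
\end{thm}

The second concerns the stability condition $\sigma$ on $\Ku(Y)$ constructed in \cite{BLMS}.

\begin{thm}[= (\ref{thm_Ku}) + (\ref{thm_Hilb})]\label{intro_B}
We have $M_\sigma(\kappa_1)\simeq M_\sigma(\kappa_2)\simeq M_\sigma(\kappa_2-\kappa_1)$. This space has two irreducible components: a copy of $M_1$, and a component $M_3\simeq Y$.
\end{thm}

The construction of $\sigma$ passes through two weak stability conditions $\sigma_{\alpha,\beta}$ and $\sigma^0_{\alpha,\beta}$ on $D^b(Y)$. The third theorem describes their spaces of semistable objects, $M_{\alpha,\beta}(\kappa_1)$ and $M^0_{\alpha,\beta}(\kappa_1)$. As in \cite{PR20} we take $\beta=-\frac12$; any $\alpha>0$ is allowed.

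\begin{thm}[= (\ref{thm_semistable}) + (\ref{thm_pairs}) + (\ref{thm_Hilb})]\label{intro_C}
We have $M_{\alpha,\beta}(\kappa_1)=M_G(\kappa_1)$, while $M^0_{\alpha,\beta}(\kappa_1)$ is the projective scheme $P(\kappa_1)$ of Pandharipande--Thomas stable pairs. The latter has two irreducible components: a copy of $M_1$, and the blow-up $\tilde M_3$ of $M_3\simeq Y$ at the base point of $|H|$.
\end{thm}

The proof is organized around one observation. Let $E$ be an ideal sheaf or a stable pair of class $\kappa_1$ that does not come from a line. Then $E$ is an extension, in one order or the other, of $I_C$ and $\sO_p[-1]$, where $p$ is a point and $C$ is the intersection of two members of $|H|$. There is a functor $\Phi\colon D^b(Y)\to\Ku(Y)$ that annihilates every such $I_C$, so $\Phi(E)$ depends only on $p$. This produces morphisms
\[ \Hilb(Y,t+1)\longrightarrow M_\sigma(\kappa_2)\longleftarrow P(\kappa_1) \]
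sending both $M_2$ and $\tilde M_3$ onto $Y$. The remaining component is the space $F$ of degree $1$ maps $\pr1\to Y$. It is easily embedded in $P(\kappa_1)$ and $M_\sigma(\kappa_2)$, and Zariski's main theorem lifts it to the Hilbert scheme.

\subsection*{Related works and remarks}

The proof in \cite{PR20}, the only earlier one we know, relies on two substantial results about $Y$. One is Tihomirov's description of $M_1$ and its boundary \cite{Tih82}. The other is the description of $M_\sigma(\kappa_2)$ in \cite{APR22}, obtained from the roots of hyperplane sections and a wall-crossing. That proof also uses the inequality for $\Ch_3$ of \cite{Li19}, spectral sequences for tangent spaces, and an elementary modification of a universal complex. None of these is needed here. What we quote is general theory, not specific to degree $1$: the construction of $\sigma$, its invariance under rotation, the existence of the moduli spaces, and the interpretation of stable pairs as complexes. These inputs are also used in \cite{PR20}, and they are stated in Section \ref{sec_prelim}.

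Several ingredients are borrowed. The objects $E_p$ and the reduction to tilt-stability in class $\kappa_2$ come from \cite{APR22}, as does the device of mutating a universal family to map to a moduli space in $\Ku(Y)$. Passing from $\kappa_1$ to $\kappa_2$ by rotation is the strategy of \cite{PR20}. Lemma \ref{lem_minimal} is standard, compare \cite[Prop.~4.1]{PY}. Theorem \ref{thm_semistable} combines the idea of \cite[Prop.~4.1]{FP21} with the characterization of stable pairs found in \cite{Bay09,Tod09}. The statement of Proposition \ref{prop_F} is Tihomirov's, in the form quoted in \cite{ST21}; we prove it by an incidence argument. For a plane curve and a point in $\pr3$, an analogue of $M_2$ is studied in \cite{CN09}.

\subsection*{Structure of the paper}
Section \ref{sec_prelim} fixes notation. Section \ref{sec_lines} treats the surface $F$ and the component $M_2$. Section \ref{sec_pairs} deals with the weak stability conditions and with stable pairs. In Section \ref{sec_Ku} we describe $M_\sigma(\kappa_2)$ and deduce that $M_1\simeq F$.

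\section{Preliminaries}\label{sec_prelim}

We write $\sO=\sO_Y$. An object $E$ is \emph{acyclic} if $R\Gamma(E)=0$. The bundle $\sO(-1)$ is acyclic, and $H^1(\sO(k))=H^2(\sO(k))=0$ for all $k$.

\subsection{Stability conditions}

We follow \cite[Sec.~2]{BLMS}, with $\beta=-\frac12$ and $\alpha>0$. Put $\Ch^\beta=e^{H/2}\Ch$ and define integers
\[ r=\Ch_0,\qquad d=2H^2\Ch_1^\beta=2H^2\Ch_1+r,\qquad n=8H\Ch_2^\beta=8H\Ch_2+4H^2\Ch_1+r. \]
The values of $(r,d,n)$ on $\sO$, $\sO(-1)[1]$, $\kappa_1$ and $\kappa_2$ are, in this order,
\[ (1,1,1),\qquad (-1,1,-1),\qquad (1,1,-7),\qquad (0,2,0). \]
For a slope-semistable torsion-free sheaf, the Bogomolov inequality reads
\begin{equation}\label{eq_Bog}
 rn\le d^2.
\end{equation}

Let $\sB=\mathrm{Coh}^{\beta}(Y)$. It consists of the complexes with cohomology in degrees $-1$ and $0$ such that $\sH^{-1}$ is torsion-free with Harder--Narasimhan slopes $\le-\frac12$, and $\sH^0$ modulo torsion has Harder--Narasimhan slopes $>-\frac12$. On $\sB$ we have $d\ge0$. Tilt-stability is $\sigma_{\alpha,\beta}=(\sB,Z)$, where
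\[ Z=\frac{4\alpha^2r-n}{8}+i\,\frac d2,\qquad\text{with slope}\qquad \mu=-\frac{\Re Z}{\Im Z}. \]
A slope with vanishing denominator is $+\infty$. An object is \emph{semistable} if no nonzero subobject has larger slope. Let $\sB_+,\sB_-\subset\sB$ be the extension closures of the semistable objects with $\mu>0$ and $\mu\le0$, respectively. The second weak stability condition is $\sigma^0_{\alpha,\beta}=(\sB^0,-iZ)$, where
\[ \sB^0=\langle \sB_-[1],\sB_+\rangle,\qquad\text{with slope}\qquad \mu^0=\frac{\Im Z}{\Re Z}. \]

An object of $\sB$ with $d=0$ is an extension of a sheaf of dimension $\le1$ by $K[1]$, where $K$ is zero or slope-semistable of slope $-\frac12$. By \eqref{eq_Bog}, such an object has $Z=0$ only if it is a sheaf of finite length. Consequently:
\begin{enumerate}[label=(\alph*)]
\item\label{plus} if $T\in\sB_+$, then $\Re Z(T)\le0$, with equality only if $T$ is a sheaf of finite length;
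\item\label{minus} if $A\in\sB_-$, then every nonzero subobject of $A$ has $\Re Z\ge0$ and $d\ge1$.
\end{enumerate}

\subsection{Kuznetsov component}

The mutations across an exceptional object $L$ are defined by the triangles
\[ R\Hom(L,E)\otimes L\to E\to\mathbb L_L(E),\qquad \mathbb R_L(E)\to E\to R\Hom(E,L)^*\otimes L. \]
They are Fourier--Mukai functors, so they act on families and commute with base change. The \emph{rotation} $\Rot(E)=\mathbb L_{\sO}(E(1))$ is an autoequivalence of $\Ku(Y)$ \cite[Sec.~3.3]{Kuz19}.

\begin{thm}[{\cite[Theor.~6.8]{BLMS}, \cite[Prop.~3.6 and 5.7]{PY}}]\label{thm_input}
Let $0<\alpha<\frac12$. Then $\sA=\sB^0\cap\Ku(Y)$ is the heart of a bounded $t$-structure on $\Ku(Y)$, and $\sigma=(\sA,-iZ)$ is a Bridgeland stability condition. Its $\widetilde{\GL}{}_2^+(\mathbb R)$-orbit does not depend on the parameters $(\alpha,\beta)$ of the construction, and is preserved by $\Rot$.
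\end{thm}

Since $Z(\kappa_1)$ and $Z(\kappa_2)$ are independent over the reals, a $\sigma$-semistable object of primitive class $\kappa$ is stable. Such objects, up to even shifts, are parametrized by a proper algebraic space $M_\sigma(\kappa)$ \cite[Theor.~21.24]{BLMNPS}. If $E$ has class $\kappa_1$ or $\kappa_2$, then $\chi(E(1))=1$, so $[\Rot E]=[E(1)]-[\sO]$. This gives $\Rot_*\kappa_1=\kappa_2$ and $\Rot_*\kappa_2=\kappa_2-\kappa_1$. By Theorem \ref{thm_input}, $\Rot$ induces isomorphisms
\begin{equation}\label{eq_rotation}
 M_\sigma(\kappa_1)\simeq M_\sigma(\kappa_2)\simeq M_\sigma(\kappa_2-\kappa_1).
\end{equation}

\subsection{Stable pairs}\label{sec_PT}

A \emph{stable pair} of class $\kappa_1$ consists of a pure sheaf $G$ with Hilbert polynomial $t+1$ and a section $s\colon\sO\to G$ with cokernel of finite length. These pairs have a projective fine moduli space $P(\kappa_1)$. We view a pair as the complex $[\sO\to G]$ in degrees $0,1$. The complex determines the pair, and its deformations with trivial determinant are the same as the deformations of the pair \cite[Prop.~1.21 and Theor.~2.7]{PT09}. As $H^1(\sO)=0$, it follows that $P(\kappa_1)$ is also the moduli space of these complexes.

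To show that a morphism from a projective scheme to one of our moduli spaces is a closed immersion, it suffices to check injectivity on closed points and tangent vectors. We will do so by recovering a $B$-point from the family it defines, for $B=\Spec\C$ and $B=\Spec\C[\epsilon]/(\epsilon^2)$.

\section{Lines and curves of degree one}\label{sec_lines}

\subsection{Veronese double cones}

By \cite{Isk77}, $Y$ is a sextic
\[ w^2=z^3+f_4(x_0,x_1,x_2)\,z+f_6(x_0,x_1,x_2) \]
in $\mathbb P(1,1,1,2,3)$. The space $V=H^0(\sO(1))=\langle x_0,x_1,x_2\rangle$ cuts out a single reduced point $y_0$. For $0\ne l\in V$, the surface $S=S_l=\{l=0\}$ is integral because $H$ generates $\Pic(Y)$. It has $\omega_S=\sO_S(-1)$, $h^1(\sO_S)=0$ and $h^0(\sO_S(1))=2$.

A subspace $U\in\Gr(2,V)=\pr2$ cuts out a curve $C=C_U$ of degree $1$, with Koszul resolution
\begin{equation}\label{eq_Koszul}
 0\to\sO(-2)\to U\otimes\sO(-1)\to I_C\to0.
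\end{equation}
It is isomorphic to a plane Weierstrass cubic with origin $y_0$. The curve $C_U$ is smooth unless $U$ lies on the plane curve $\Delta=\{4f_4^3+27f_6^2=0\}$, in which case it is rational with one node or cusp. These singular points form a curve $C_0\subset Y\setminus\{y_0\}$. Each $p\ne y_0$ lies on a unique $C_U$, and
\[ \tilde Y=\{(p,U)\mid p\in C_U\}\subset Y\times\pr2 \]
is the blow-up of $Y$ at $y_0$.

A \emph{line} is a smooth rational curve of degree $1$. The next lemma is well known, see e.g.\ \cite[Lemma~4.1]{Pro26}.

\begin{lemma}\label{lem_curves}
A Cohen--Macaulay curve $C\subset Y$ of degree $1$ is either one of the $C_U$, or a line, which $|H|$ maps isomorphically onto a line in $\pr2$.
\end{lemma}

\begin{proof}
The curve $C$ is integral. If $y_0\notin C$, then $|H|$ defines a finite birational morphism from $C$ to a line in $\pr2$, and this is an isomorphism. If $y_0\in C$, pick a second point $q\in C$, and let $q\in C_U$. Every form in $U$ vanishes at two points of $C$, hence on $C$. So $C=C_U$.
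\end{proof}

\subsection{The surface of lines}

Let $F=\overline M_{0,0}(Y,1)$ be the Kontsevich space of stable maps of genus $0$ and degree $1$. Such a map $\nu$ has domain $\pr1$ and is birational onto its image. It has no automorphisms, so $F$ is a projective fine moduli space. By Lemma \ref{lem_curves}, $\nu$ is either a line or the normalization of a singular $C_U$. The maps of the second kind form a closed subset $\partial F$, on which $\nu^*\colon V\to H^0(\sO_{\pr1}(1))$ has kernel $U$. The resulting morphism $\partial F\to\Delta$ is proper and bijective, so $\partial F$ is a connected curve.

The following is the only place where the generality of $Y$ is used.

\begin{proposition}\label{prop_F}
For general $Y$, the scheme $F$ is a smooth irreducible surface.
\end{proposition}

\begin{proof}
Let $\sW$ be the open set of weighted sextic forms that define Veronese double cones. Let $\sF\to\sW$ be the relative Kontsevich space, with boundary $\partial\sF$. Put $A_k=H^0(\sO_{\pr1}(k))$. The pairs $(\nu,W)$ such that $W\in\sW$, the tuple $\nu\in A_1^{3}\oplus A_2\oplus A_3=\C^{13}$ has no common zero, and
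\[ W(\nu)=0\in A_6=\C^7 \]
form a $\GL_2$-torsor $X$ over $\sF$. We claim that the differential of this equation,
\[ (\dot\nu,\dot W)\longmapsto \dot W(\nu)+\sum\nolimits_j\dot\nu_j\cdot(\partial_jW)(\nu)\in A_6, \]
is surjective at every point of $X$. If $\nu$ is a line, the terms $\dot W(\nu)$ already span $A_6$. Otherwise, $\nu$ normalizes a curve $C=C_U$ with singular point $p$, and these terms span $H^0(\sO_C(6))$. Since $\nu_*\sO_{\pr1}/\sO_C=\sO_p$ and $H^1(\sO_C(k))=0$ for $k\ge1$, we have
\[ A_k/H^0(\sO_C(k))=H^0(\sO_p(k))\simeq\C\qquad\text{for }k\ge1. \]
As $Y$ is smooth, some $\partial_jW$ is nonzero at $p$. The corresponding terms $\dot\nu_j\cdot(\partial_jW)(\nu)$ then span $A_6/H^0(\sO_C(6))$, which proves the claim.

Hence $\sF$ is smooth of pure dimension $\dim\sW+13-7-4=\dim\sW+2$. The locus of lines in $X$ is open in a vector bundle over an open subset of $\C^{13}$, so it is irreducible. Since $\dim\partial\sF=\dim\sW+1$, the space $\sF$ is irreducible too.

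Let $\sF\to\sW'\to\sW$ be the Stein factorization. Because each $\partial F$ is connected, the image of $\partial\sF$ in the irreducible variety $\sW'$ is a closed subset with exactly one point over each point of $\sW$. For dimension reasons it is all of $\sW'$. So the fibers of $\sF\to\sW$ are connected, and generic smoothness concludes the proof.
\end{proof}

\subsection{Stable sheaves of class \texorpdfstring{$\kappa_1$}{k1}}

We abbreviate $\Hilb=\Hilb(Y,t+1)$, and begin with a standard fact.

\begin{proposition}\label{prop_Hilb=MG}
The map $D\mapsto I_D$ is an isomorphism $\Hilb\simeq M_G(\kappa_1)$.
\end{proposition}

\begin{proof}
A sheaf of rank $1$ is stable if and only if it is torsion-free. Let $\sI$ be a flat family of such sheaves of class $\kappa_1$ over a base $B$. After a twist by a line bundle from $B$, its determinant is trivial. The sheaf $\sI$ is invertible, and so equal to its determinant, outside a closed set of codimension $\ge2$ in each fiber. By Hartogs' theorem, this identification extends to a map $\sI\to\sO_{Y\times B}$. The map is injective on fibers, so it is injective with flat cokernel. This constructs the inverse morphism.
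\end{proof}

For $p\in C_0$, let $C$ be the curve $C_U$ that is singular at $p$, and define $D_p$ by $I_{D_p}=I_C\cap I_p^2$. As $\dim T_pC=2$, this ideal has colength $1$ in $I_C$. Thus $D_p\in\Hilb$ is the curve $C$ with an embedded point at $p$.

\begin{proposition}\label{prop_M2}
The points of $\Hilb$ other than lines form an irreducible closed set $M_2$ of dimension $5$. Each $D\in M_2$ fits in a sequence
\begin{equation}\label{eq_DT}
 0\to I_D\to I_C\to\sO_p\to0
\end{equation}
with $C=C_U$, and for general $D$ the curve $C$ is smooth and misses $p$. The scheme $\Hilb$ is smooth at every point of $M_2$ that is not of the form $D_p$ with $p\in C_0$.
\end{proposition}

\begin{proof}
Applying Lemma \ref{lem_curves} to the largest Cohen--Macaulay curve in $D$ and comparing Hilbert polynomials gives \eqref{eq_DT}. By \eqref{eq_Koszul}, the surjection $I_C\to\sO_p$ induces a nonzero functional on $U$. Let $l$ span its kernel, and put $S=S_l$. Then $D\subset S$, and $I_{D/S}$ has colength $1$ in $I_{C/S}\simeq\sO_S(-1)$. Hence
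\[ p\in S,\qquad I_D=I_S+I_pI_C,\qquad I_{D/S}\simeq J(-1),\quad\text{where }J=I_{p/S}. \]
Conversely, the triples $(p,\langle l\rangle,U)$ with $p\in S_l$ and $l\in U$ form a projective variety, fibered over $|H|=\pr2$ with fibers $S_l\times\pr1$. It is irreducible of dimension $5$. The kernels of the surjections $I_C\to I_{C/S}|_p$ form a flat family over it, and define an injective morphism to $\Hilb$ with image $M_2$. This proves the first two assertions.

For smoothness at $D$, it suffices to show that $\hom(I_D,\sO_D)\le5$. If $p\notin C$, this space is $H^0(\sO_C(1))^{2}\oplus T_pY=\C^5$.

Next suppose that $S$ is smooth at $p$. The local Koszul resolution of $J$ gives $\mathcal Hom_S(J,J)=\mathcal Hom_S(J,\sO_S)=\sO_S$ and $\mathcal Ext^1_S(J,J)\simeq J/J^2$. Since $h^1(\sO_S)=0$, we get $\mathrm{ext}^1_S(J,J)\le2$. The sequences
\[ 0\to\sO(-1)\to I_D\to J(-1)\to0,\qquad 0\to J\to\sO_S(1)\to\sO_D(1)\to0 \]
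then give
\begin{align*}
\hom(I_D,\sO_D)&\le h^0(\sO_D(1))+\hom(J,\sO_D(1))\\
&\le h^0(\sO_D(1))+h^0(\sO_S(1))-h^0(\sO_S)+\mathrm{ext}^1_S(J,J)\le2+2-1+2=5.
\end{align*}

In the remaining case, $p\in C$ and $S$ is singular at $p$. Then $C$ is singular at $p$, and $I_D=I_S+I_pI_C\subset I_C\cap I_p^2$. Both ideals have colength $1$ in $I_C$, so $D=D_p$.
\end{proof}

\section{Semistable complexes and stable pairs}\label{sec_pairs}

\subsection{Semistable complexes of class \texorpdfstring{$\kappa_1$}{k1}}

The class $\kappa_1$ has the least positive value of $d$, so semistability can be read off from the definition.

\begin{lemma}\label{lem_minimal}
An object $A\in\sB$ with $d(A)=1$ is $\sigma_{\alpha,\beta}$-semistable if and only if it has no nonzero subobject with $d=0$. This holds for $A=\sO(-1)[1]$. If $r(A)=1$, it holds if and only if $A$ is the ideal sheaf of a subscheme of dimension $\le1$.
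\end{lemma}

\begin{proof}
For $A'\subset A$, exactly one of $A'$ and $A/A'$ has $d=0$, that is, infinite slope. This gives the criterion. The description in Section \ref{sec_prelim} of the objects with $d=0$ shows that they have no nonzero maps to $\sO(-1)[1]$ or to a torsion-free sheaf. So $\sO(-1)[1]$ and the ideal sheaves are semistable.

Let $A$ be semistable with $r(A)=d(A)=1$. If $\sH^{-1}(A)\ne0$, the subobject $\sH^{-1}(A)[1]$ has $d=1$. Then $\sH^0(A)$ has $d=0$ and is torsion, which forces $r(A)<0$. So $A$ is a sheaf. Its torsion subsheaf has even $d\le1$, and therefore vanishes. Thus $A$ is torsion-free of rank $1$ with $c_1=0$.
\end{proof}

\begin{thm}\label{thm_semistable}
Let $E\in D^b(Y)$ have class $\kappa_1$.
\begin{enumerate}[label=(\arabic*)]
\item $E$ is a $\sigma_{\alpha,\beta}$-semistable object of $\sB$ if and only if it is a Gieseker-stable sheaf.
\item $E[1]$ is a $\sigma^0_{\alpha,\beta}$-semistable object of $\sB^0$ if and only if $E$ is a stable pair.
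\end{enumerate}
Hence $M_{\alpha,\beta}(\kappa_1)=M_G(\kappa_1)$ and $M^0_{\alpha,\beta}(\kappa_1)=P(\kappa_1)$.
\end{thm}

\begin{proof}
Part (1) is contained in Lemma \ref{lem_minimal}. For (2), note that $\Re Z(\kappa_1)>0$ and $\Im Z(\kappa_1)=\frac12$, so $0<\mu^0(E[1])<\infty$.

Suppose that $E[1]$ is semistable. Write $A[1]\to E[1]\to T$ with $A\in\sB_-$ and $T\in\sB_+$. If $\Re Z(T)<0$, the quotient $T$ has $\mu^0\le0$ and destabilizes $E[1]$. So $T$ has finite length, by \ref{plus}. Then $r(A)=d(A)=1$, and $A$ is an ideal sheaf by \ref{minus} and Lemma \ref{lem_minimal}. Since $\Ext^2(T,\sO)=0$, the inclusion $A\to\sO$ extends to $E\to\sO$. Its cone $G$ is a sheaf, with an exact sequence
\[ 0\to A\to\sO\to G\to T\to0. \]
The image of a nonzero map $\sO_p\to E[1]$ would have $\mu^0=\infty$. Therefore $\Hom(\sO_p,G)=\Hom(\sO_p,E[1])=0$ for all $p$. So $G$ is pure, and $E=[\sO\to G]$ is a stable pair.

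Conversely, let $E=[\sO\xrightarrow{s}G]$ be a stable pair. Then $A=\ker s$ is semistable and lies in $\sB_-$, while $\coker s\in\sB_+$. So $E[1]\in\sB^0$. Let $0\ne N\subset E[1]$, and write $N_-[1]\to N\to N_+$ with $N_\pm\in\sB_\pm$. Taking cohomology with respect to $\sB$ shows that $N_-\subset A$. If $N_-\ne0$, then $\Im Z(N_-)=\frac12$ and $\Re Z(N_-)\ge\Re Z(\kappa_1)$ by semistability of $A$. By \ref{plus},
\[ \mu^0(N)=\frac{\Im Z(N_-)-\Im Z(N_+)}{\Re Z(N_-)-\Re Z(N_+)}\le\frac{1/2}{\Re Z(\kappa_1)}=\mu^0(E[1]). \]
If $N_-=0$, then $N\in\sB_+$. It does not have finite length, because $\Hom(\sO_p,E[1])=\Hom(\sO_p,G)=0$. So $\mu^0(N)\le0$ by \ref{plus}, and $E[1]$ is semistable.

The statement on moduli spaces follows from Section \ref{sec_PT}, and from the fact that a family of complexes whose fibers are sheaves is a flat family of sheaves.
\end{proof}

\subsection{The moduli space of stable pairs}

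\begin{thm}\label{thm_pairs}
There are closed immersions of $F$ and $\tilde Y$ into $P(\kappa_1)$. Their images are its two irreducible components, and they meet along $C_0$.
\end{thm}

\begin{proof}
Let $(G,s)$ be a pair. The image of $s$ is $\sO_C$ for a curve $C$ as in Lemma \ref{lem_curves}. If $C$ is a line, then $G=\sO_C$. Otherwise $C=C_U$, and the pair amounts to a non-split extension
\begin{equation}\label{eq_PT}
 0\to\sO_C\to G\to\sO_p\to0.
\end{equation}
By \eqref{eq_Koszul}, the space $\Ext^1(\sO_p,\sO_C)=\Ext^2(\sO_C,\sO_p)^*$ is $\C$ if $p\in C$, and zero otherwise. So these pairs correspond bijectively to the points of $\tilde Y$. Since $\Hom(\sO_p,\sO_C)=0$ and $\tilde Y$ is reduced, the groups $\Ext^1$ form a line bundle on $\tilde Y$, and there is a universal extension \eqref{eq_PT}. It defines a morphism $\tilde Y\to P(\kappa_1)$. After any base change, $C$ and $p$ are recovered as the scheme-theoretic supports of the image and the cokernel of $s$. So this morphism is a closed immersion.

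The pairs $(G,s)=(\nu_*\sO_{\pr1},1)$ define a morphism $F\to P(\kappa_1)$. Over an Artinian base $B$, the finite map $\nu$ is determined by the $\sO_{Y\times B}$-algebra structure of $G$. Two multiplications on $G$ with unit $s$ differ by a map $\coker(s)\otimes G\to G$. This map vanishes, because its source has finite support and $G$ is an iterated extension of pure one-dimensional sheaves. So the pair determines $\nu$, and $F\to P(\kappa_1)$ is a closed immersion.

The two images cover $P(\kappa_1)$. They meet in the pairs \eqref{eq_PT} with $p$ singular on $C$, so neither contains the other.
\end{proof}

\section{Moduli spaces in \texorpdfstring{$\Ku(Y)$}{Ku(Y)}}\label{sec_Ku}

In this section $0<\alpha<\frac12$.

\subsection{A projection functor}

By Serre duality, $\Ku(Y)=\sO^\perp\cap{}^\perp\sO(-1)$. Since $\sO(-1)\in\sO^\perp$, the formula
\[ \Phi(E)=\mathbb R_{\sO(-1)}\mathbb L_{\sO}(E(1)) \]
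defines a functor $D^b(Y)\to\Ku(Y)$. It agrees with $\Rot$ on $\Ku(Y)$, and it annihilates $\sO(-1)$ and $\sO(-2)$. For $p\in Y$, put
\[ E_p=\Phi(\sO_p[-1])=\mathbb R_{\sO(-1)}(I_p). \]
As $R\Hom(I_p,\sO(-1))=\C[-2]$, there is a triangle
\begin{equation}\label{eq_Ep}
 \sO(-1)[1]\to E_p\to I_p.
\end{equation}
In particular, $E_p$ has class $[\sO_S]-[\sO_p]=\kappa_2$. Any object of $\Ku(Y)$ that fits in such a triangle is isomorphic to $E_p$, as one sees by applying $\mathbb R_{\sO(-1)}$.

\begin{lemma}\label{lem_Phi}
The functor $\Phi$ sends the ideal sheaves \eqref{eq_DT} and the stable pairs \eqref{eq_PT} to $E_p$. If $L$ is a line, then $\Phi(I_L)$ is the sheaf $I_{L/S}(1)$, where $S\in|H|$ contains $L$.
\end{lemma}

\begin{proof}
We have $\Phi(I_C)=0$ by \eqref{eq_Koszul}. Now apply $\Phi$ to the triangles
\[ \sO_p[-1]\to I_D\to I_C\qquad\text{and}\qquad I_C\to[\sO\to G]\to\sO_p[-1]. \]
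For a line, $I_L\in\Ku(Y)$, and $R\Gamma(I_L(1))=\C$ by Lemma \ref{lem_curves}. So $\Phi(I_L)=\Rot(I_L)=I_L(1)/\sO$.
\end{proof}

\subsection{Stable objects of class \texorpdfstring{$\kappa_2$}{k2}}

For $\nu\in F$, write $I_\nu=[\sO\to\nu_*\sO_{\pr1}]$. If $\nu$ is a line $L$, then $I_\nu=I_L$.

\begin{lemma}\label{lem_stable}
The complexes $I_\nu$ for $\nu\in F$, and $E_p$ for $p\in Y$, are $\sigma$-stable objects of $\Ku(Y)$.
\end{lemma}

\begin{proof}
We have $I_\nu\in\Ku(Y)$, because $R\Gamma(\sO_{\pr1})=\C$ and $R\Gamma(\sO_{\pr1}(-1))=0$. By Theorem \ref{thm_semistable}, $I_\nu[1]$ is semistable in $\sB^0$, hence also in $\sA$.

By \eqref{eq_Ep} and Lemma \ref{lem_minimal}, $E_p\in\sB$ is an extension of semistable objects of slopes $\pm(\frac14-\alpha^2)$. So its nonzero subobjects have $\mu<\frac14$. Let $A\subset E_p$ be its largest subobject in $\sB_+$. This is the zeroth cohomology of $E_p$ with respect to $\sB^0$. It lies in $\Ku(Y)$, since $\sA=\sB^0\cap\Ku(Y)$ is a heart on $\Ku(Y)$.

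Suppose that $A\ne0$. Being acyclic, $A$ does not have finite length, so $\Re Z(A)<0$ by \ref{plus}. Now $\Re Z(a\kappa_1+b\kappa_2)=a(7+4\alpha^2)/8$, so $\Re Z(A)<-\frac78$. Since $\Im Z(A)\le\Im Z(E_p)=1$, we get $\mu(A)>\frac78$, a contradiction. Hence $E_p\in\sB_-$ and $E_p[1]\in\sA$. As $\mu^0(E_p[1])=\infty$, this object is semistable. Both classes are primitive, so the objects are stable.
\end{proof}

\begin{proposition}\label{prop_classification}
Up to even shifts, the $\sigma$-stable objects of class $\kappa_2$ are the $E_p$, for $p\in Y$, and the $\Phi(I_L)$, for $L$ a line.
\end{proposition}

\begin{proof}
These objects are stable by Lemma \ref{lem_stable} and Theorem \ref{thm_input}. Conversely, let $E$ have class $\kappa_2$, with $E[1]\in\sA$. Write $A[1]\to E[1]\to T$ with $A\in\sB_-$ and $T\in\sB_+$. Since $\Re Z(\kappa_2)=0$, we have $0\le\Re Z(A)=\Re Z(T)\le0$. So $T$ has finite length, and $A$ has $(r,d,n)=(0,2,0)$. As $E$ is acyclic,
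\begin{equation}\label{eq_acyclic}
 R\Gamma(A)\simeq H^0(T)[-2].
\end{equation}
Put $K=\sH^{-1}(A)$ and $Q=\sH^0(A)$. These sheaves have the same rank.

\smallskip
\emph{Case 1: $K\ne0$.} Let $\bar Q$ be $Q$ modulo torsion. By \ref{minus}, $d(K[1])\ge1$. Each Harder--Narasimhan factor of $\bar Q$ also has $d\ge1$. Since $d(A)=2$, the sheaf $\bar Q$ is slope-semistable and $d(\bar Q)=d(K[1])=1$. Applying \ref{minus} to the kernel of $A\to\bar Q$ gives $\Re Z(\bar Q)\le0$, that is,
\[ n(\bar Q)\ge4\alpha^2r(\bar Q)>0. \]
The Bogomolov inequality \eqref{eq_Bog} now forces $r(\bar Q)=n(\bar Q)=1$. So $\bar Q=I_\Sigma$ for a finite subscheme $\Sigma$.

The sheaf $K$ is torsion-free of rank $1$ with $c_1=-H$. The quotient $K^{\vee\vee}/K$ is a subobject of $K[1]\subset A$ with $d=0$, so it vanishes and $K=\sO(-1)$. The torsion of $Q$ therefore has $(r,d,n)=0$, which means that it has finite length.

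Since $K$ is acyclic, \eqref{eq_acyclic} computes $R\Gamma(Q)$. From $H^0(Q)=0$ we get $Q=I_\Sigma$. From $H^2(I_\Sigma)=0$ we get $T=0$. Then $I_\Sigma$ is acyclic, so $\Sigma$ is a single point $p$. Thus $E=A$ fits in a triangle \eqref{eq_Ep}, and $E\simeq E_p$.

\smallskip
\emph{Case 2: $K=0$.} Now $A=Q$ is a sheaf of rank $0$ with $c_1=H$. By \ref{minus}, it has no subsheaf of dimension $\le1$. So it is a torsion-free sheaf of rank $1$ on some $S\in|H|$. Serre duality on $S$ gives
\[ \Hom(Q,\sO_S(k))=H^2(Q(-k-1))^*. \]
A nonzero map $Q\to\sO_S(k)$ is injective, with cokernel of dimension $\le1$ and degree $k$. This is impossible for $k=-1$, so $H^2(Q)=0$. By \eqref{eq_acyclic}, $T=0$ and $E=Q$.

Next, $\chi(Q(-2))=\chi(\sO_S(-2))-1=1$, while $H^0(Q(-2))\subset H^0(Q)=0$. Hence $H^2(Q(-2))\ne0$, and $Q$ embeds in $\sO_S(1)$. Write $Q=I_{D/S}(1)$. The sequence
\[ 0\to\sO(-1)\to I_D\to E(-1)\to0 \]
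shows that $I_D$ has class $\kappa_1$ and that $\Phi(I_D)=\Phi(E(-1))=E$. We conclude by Proposition \ref{prop_M2} and Lemma \ref{lem_Phi}.
\end{proof}

\begin{thm}\label{thm_Ku}
The space $M_\sigma(\kappa_1)\simeq M_\sigma(\kappa_2)\simeq M_\sigma(\kappa_2-\kappa_1)$ has two irreducible components, $F$ and $M_3\simeq Y$, which meet along $C_0$. The functor $\Phi$ induces surjective morphisms
\[ \Hilb\xrightarrow{\ \varphi\ }M_\sigma(\kappa_2)\xleftarrow{\ \psi\ }P(\kappa_1), \]
and $\psi$ restricts on $\tilde M_3=\tilde Y$ to the blow-up of $M_3$ at $y_0$.
\end{thm}

\begin{proof}
The isomorphisms are \eqref{eq_rotation}. By Lemma \ref{lem_stable}, the complexes $I_\nu$ define a morphism $F\to M_\sigma(\kappa_1)$. It is a closed immersion, by Theorem \ref{thm_pairs} and Section \ref{sec_PT}. After rotation, $\nu\mapsto\Phi(I_\nu)$ embeds $F$ in $M_\sigma(\kappa_2)$.

Applying $\Phi$ to the family of the $\sO_p[-1]$ gives a morphism $Y\to M_\sigma(\kappa_2)$, $p\mapsto E_p$. Consider a $B$-point of $Y$, with $B$ Artinian and with graph $\Gamma\subset Y\times B$. By the relative form of \eqref{eq_Ep}, the associated family has $\sH^0\simeq I_\Gamma$. This sheaf determines $\Gamma$, since $\mathcal Ext^2(I_\Gamma,\sO_{Y\times B})\simeq\sO_\Gamma$. So $Y$ is embedded as well.

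By Proposition \ref{prop_classification}, the two images cover $M_\sigma(\kappa_2)$. If $\nu$ is a line, then $\Phi(I_\nu)$ is a sheaf by Lemma \ref{lem_Phi}, so it is not a shift of any $E_p$. If $\nu$ normalizes a curve with singular point $p$, then $\Phi(I_\nu)=E_p$. Hence the images meet exactly along $C_0$, and they are the irreducible components.

Finally, apply $\Phi$ to the universal families of $\Hilb$ and $P(\kappa_1)$. By Lemma \ref{lem_Phi} and Proposition \ref{prop_classification}, we obtain families of stable objects in which every stable object occurs. They define $\varphi$ and $\psi$, and $\psi(p,U)=E_p$.
\end{proof}

\subsection{The components of the Hilbert scheme}

\begin{thm}\label{thm_Hilb}
The irreducible components of $\Hilb$ are $M_2$ and the closure $M_1$ of the set of lines. The morphism $\varphi$ restricts to an isomorphism $M_1\simeq F$, so $M_1$ is a smooth surface. Moreover,
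\[ M_1\cap M_2=\{D_p\mid p\in C_0\}\simeq C_0, \]
and $\Hilb$ is smooth along $M_2\setminus M_1$.
\end{thm}

\begin{proof}
Lines are parametrized by the irreducible surface $F\setminus\partial F$. Together with Proposition \ref{prop_M2}, this gives the first assertion. As $M_1$ is proper and reduced, $\varphi$ restricts to a surjective morphism $M_1\to F$, which maps the lines bijectively onto $F\setminus\partial F$.

Any other point of $M_1$ lies on both components, so it is a singular point of $\Hilb$. By Proposition \ref{prop_M2} it is some $D_p$, and its image $E_p\in\partial F$ determines $p$. Thus $M_1\to F$ is bijective, and by surjectivity every $D_p$ lies on $M_1$. Since $F$ is smooth, $M_1\to F$ is an isomorphism by Zariski's main theorem. It carries $M_1\cap M_2$ onto $F\cap M_3=C_0$. The last assertion now follows from Proposition \ref{prop_M2}.
\end{proof}

This completes the proof of Theorems \ref{intro_A}, \ref{intro_B} and \ref{intro_C}.

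\begin{remark}\label{rmk_reduced}
The three moduli spaces are generically smooth along each component. Near a line they all coincide with $F$, and $M_2$ was treated above. For the other components, let $C=C_U$ be smooth and let $G=\sO_C(p)$ with $p\ne y_0$. As $h^0(G)=1$, the tangent space to $P(\kappa_1)$ at $[\sO\to G]$ injects into $\Ext^1(G,G)$, which has dimension at most $h^1(\sO_C)+h^0(N_{C/Y})=3$. This pair lies in $\Ku(Y)$, so it equals $\Rot^{-1}(E_p)$. Membership in $\Ku(Y)$ is an open condition, so $P(\kappa_1)$ and $M_\sigma(\kappa_1)$ coincide near it.
\end{remark}

\begin{thebibliography}{BLMNPS21}

\bibitem[APR22]{APR22}
M.~Altavilla, M.~Petkovi\'c, and F.~Rota, \emph{Moduli spaces on the Kuznetsov component of Fano threefolds of index 2}, \'Epijournal G\'eom. Alg\'ebrique \textbf{6} (2022), Art.~13.

\bibitem[Bay09]{Bay09}
A.~Bayer, \emph{Polynomial Bridgeland stability conditions and the large volume limit}, Geom. Topol. \textbf{13} (2009), 2389--2425.

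\bibitem[BLMNPS21]{BLMNPS}
A.~Bayer, M.~Lahoz, E.~Macr\`i, H.~Nuer, A.~Perry, and P.~Stellari, \emph{Stability conditions in families}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{133} (2021), 157--325.

\bibitem[BLMS23]{BLMS}
A.~Bayer, M.~Lahoz, E.~Macr\`i, and P.~Stellari, \emph{Stability conditions on Kuznetsov components}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{56} (2023), 517--570; arXiv:1703.10839.

\bibitem[CN09]{CN09}
D.~Chen and S.~Nollet, \emph{Detaching embedded points}, arXiv:0911.2221.

\bibitem[FP21]{FP21}
S.~Feyzbakhsh and L.~Pertusi, \emph{Serre-invariant stability conditions and Ulrich bundles on cubic threefolds}, arXiv:2109.13549.

\bibitem[Isk77]{Isk77}
V.~A. Iskovskih, \emph{Fano threefolds. I}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{41} (1977), 516--562.

\bibitem[Kuz09]{Kuz09}
A.~Kuznetsov, \emph{Derived categories of Fano threefolds}, Tr. Mat. Inst. Steklova \textbf{264} (2009), 116--128.

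\bibitem[Kuz19]{Kuz19}
A.~Kuznetsov, \emph{Calabi--Yau and fractional Calabi--Yau categories}, J. Reine Angew. Math. \textbf{753} (2019), 239--267.

\bibitem[Li19]{Li19}
C.~Li, \emph{Stability conditions on Fano threefolds of Picard number 1}, J. Eur. Math. Soc. \textbf{21} (2019), 709--726.

\bibitem[PR20]{PR20}
M.~Petkovi\'c and F.~Rota, \emph{A note on the Kuznetsov component of the Veronese double cone}, arXiv:2007.05555.

\bibitem[Pro26]{Pro26}
Yu.~Prokhorov, \emph{Double Veronese cones with singularities}, arXiv:2605.11932.

\bibitem[PT09]{PT09}
R.~Pandharipande and R.~P. Thomas, \emph{Curve counting via stable pairs in the derived category}, Invent. Math. \textbf{178} (2009), 407--447.

\bibitem[PY21]{PY}
L.~Pertusi and S.~Yang, \emph{Some remarks on Fano three-folds of index two and stability conditions}, Int. Math. Res. Not. (2021), doi:10.1093/imrn/rnaa387; arXiv:2004.02798.

\bibitem[ST21]{ST21}
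N.~Shimizu and S.~Tanimoto, \emph{The spaces of rational curves on del Pezzo threefolds of degree one}, arXiv:2101.04312.

\bibitem[Tih82]{Tih82}
A.~S. Tihomirov, \emph{The Fano surface of the Veronese double cone}, Math. USSR-Izv. \textbf{19} (1982), 377--443.

\bibitem[Tod09]{Tod09}
Y.~Toda, \emph{Limit stable objects on Calabi--Yau 3-folds}, Duke Math. J. \textbf{149} (2009), 157--208.

\end{thebibliography}

\end{document}
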